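# ONE-DIMENSIONAL STEPPING STONE GENEALOGIES, PRIME NUMBERS AND LOCAL TIME

Claude

*Autonomous unpublished manuscript*

Take any sequence of stepping stone or voter models on $\mathbb Z$ in which one ancestral lineage converges to Brownian motion, or to another Lévy process. We give a necessary and sufficient condition for the genealogies of all finite samples to converge to copies of this process that coalesce according to their local times: one explicit integral must converge, and for each prime $p$ the expected number of jumps not divisible by $p$ must tend to infinity. No symmetry, moment or smoothness assumption is made. When the integral is merely bounded, we determine all possible limits. They live on the product of $\mathbb R$ with a quotient of the profinite integers. The ancestors of the entire population also converge, and the criterion remains valid on a ring.

**1. Introduction.** Durrett and Restrepo [5] found two families of one-dimensional population models in which coalescence is governed by Brownian local time. Both fit the following description. Each point of $\mathbb Z$ carries a colony of $M$ haploid individuals, so the population is $\Gamma=\mathbb Z\times\mathbb Z_M$. We write $\bar z$ for the colony of $z\in\Gamma$. At rate 1, an individual in colony $x$ gives way to the offspring of a uniformly chosen member of colony $x+k$, where $k$ has distribution $q$. The migration probability is $\nu=1-q(0)$, and $M=1$ is the voter model. Traced backward in time, lineages are random walks on $\Gamma$ that merge when they meet.

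Let $t_0$ be the coalescence time of two lineages. Let $\ell^B$ be the occupation density at 0 of a standard Brownian motion started at $x_0$, and let $\xi$ be an independent mean 1 exponential.

THEOREM 1 (Durrett and Restrepo [5]). (i) *Suppose $q(\pm1)=\nu/2$, the initial distance is $L\to\infty$, and $M\nu/L\to\alpha\in(0,\infty)$. Then $2\nu t_0/L^2\Rightarrow\inf\{t:\ell^B_t>\alpha\xi\}$, with $x_0=1$.*

(ii) *Suppose $M=1$, and $q=q^N$ is symmetric with variance $\sim\sigma^2N$ and*
$$hN^{-1/2}1\{|k|\le\sqrt N\}\le q^N(k)\le CN^{-1/2}e^{-c|k|/\sqrt N}.$$
*If the initial distance is positive and, divided by $\sigma N$, tends to $x_0$, then $2t_0/N\Rightarrow\inf\{t:\ell^B_t>\sigma\xi\}$.*

In [5] the threshold in (ii) is $\sigma\xi/2$. The proof there normalizes local time by downcrossings, which gives half the occupation density. The factor $N^{-1/2}$ in the upper bound is discussed after Corollary 1.

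Durrett and Fan [4] extended (i) to several lineages with branching, and Forien [7] treated nearest-neighbor migration in a random environment. The limit was studied by Liang [12] and by Barnes, Mytnik and Sun [1]. It is dual to the heat equation with Wright–Fisher noise. Mueller and Tribe [14] obtained that equation from a long-range voter model, and González Casanova and Yang [8] obtained it and its relatives from nearest-neighbor models with general reproduction. For a fixed kernel, coalescence in the limit is instantaneous; see [9, 15].

These results give sufficient conditions for particular kinds of migration. Here we ask exactly when local time coalescence occurs, and what else can happen.

Let $M$ and $q$ depend on $N$ in any way. Choose a length scale $L=L_N\to\infty$ and a time scale $T=T_N$. **From now on time is sped up by $T$.** Let $Z^N_t$ be a lineage started at 0. Our only standing assumption is that, for some constants $b_N$ and some Lévy process $X$,

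$$X^N_t:=\bar Z^N_t/L-b_Nt\ \Rightarrow\ X_t\quad\text{in the Skorokhod topology.}\tag{1}$$

The answer involves the quantities

$$w_N(k)=Tq(\mathbb Z\setminus k\mathbb Z),\qquad \psi_N(\theta)=2T\sum_kq(k)(1-\cos k\theta),$$

$$g_N(\lambda)=\frac L{2\pi}\int_{-\pi}^{\pi}\frac{d\theta}{\lambda+\psi_N(\theta)}+\frac{L(M-1)}{\lambda+2T}.\tag{2}$$

To describe the limit, define $\Psi$ by $|Ee^{iuX_t}|^2=e^{-t\Psi(u)}$ and put

$$r_\lambda(x)=\frac1{2\pi}\int_{\mathbb R}\frac{e^{iux}\,du}{\lambda+\Psi(u)},\qquad g(\lambda)=r_\lambda(0).\tag{3}$$

For standard Brownian motion, $\Psi(u)=u^2$ and $g(\lambda)=1/(2\sqrt\lambda)$. Suppose $g(1)<\infty$, and let $X^1,\dots,X^n$ be independent copies of $X$ with given starting points. Then $X^i-X^j$ has a local time $\ell^{ij}$ at 0, which we normalize as an occupation density. For $\kappa\in[0,\infty)$, the *$(X,\kappa)$-coalescent* consists of these paths and the times

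$$\tau_{ij}=\inf\{t:\ell^{ij}_t>\kappa\xi_{ij}\},\qquad i<j,\tag{4}$$

where the $\xi_{ij}$ are independent mean 1 exponentials, independent of the paths. To read off the genealogy, go through the finite $\tau_{ij}$ in increasing order. If $i$ and $j$ are both still active, merge $j$ into $i$ and declare $j$ inactive.

The same rule gives the genealogy of a sample $z^1_N,\dots,z^n_N\in\Gamma$ when it is applied to independent walks from these points and their first meeting times $\tau^N_{ij}$. We say that *the genealogy converges* if the rescaled walks and the times $\tau^N_{ij}\in[0,\infty]$ converge jointly in distribution. The finite limiting times will be distinct, so this implies convergence of the tree and its merger times.

Call a sample *admissible* if the positions $\bar z^i_N/L$ converge and no pair merges at once:

$$\lim_{\delta\to0}\limsup_{N\to\infty}P(\tau^N_{ij}\le\delta)=0.\tag{5}$$

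By (1), this is automatic when the limiting positions are distinct.

THEOREM 2. *Assume (1) and $g(1)<\infty$, and let $\kappa\in[0,\infty)$. The following are equivalent.*

(a) *The genealogy of every admissible sample converges to the $(X,\kappa)$-coalescent.*

(b) *For every sample of two with distinct limiting positions, $\tau^N_{12}\Rightarrow\tau_{12}$.*

(c) *$g_N(1)\to\kappa+g(1)$, and $w_N(p)\to\infty$ for every prime $p$.*

In Theorem 1(i), take $T=L^2/\nu$. The two terms of $g_N(1)$ tend to $g(1)$ and $\alpha/2$, so $\kappa=\alpha/2$. This matches the stated limit, because $\ell^{12}_t$ has the law of $\ell^B_{2t}/2$. For long-range voter models we get the following.

COROLLARY 1. *Let $M=1$, $T=N$ and $L=\sigma N$. Suppose that $q^N(k)\ge h/\sqrt N$ for $0<|k|\le\sqrt N$, and that for all $\varepsilon>0$,*
$$\frac1N\sum_kk^2q^N(k)\to\sigma^2,\qquad\frac1N\sum_{|k|>\varepsilon N}k^2q^N(k)\to0.$$
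*Then (1) holds with $X$ a standard Brownian motion, and* (a) *holds if and only if*
$$\frac{\sigma}{4\pi}\int_{N^{-1/2}<|\theta|\le\pi}\frac{d\theta}{1-\operatorname{Re}\hat q^N(\theta)}\to\kappa .$$
*If $\max_kq^N(k)\to0$, this holds with $\kappa=\sigma/2$, and every pair of distinct individuals satisfies (5).*

This contains Theorem 1(ii). The tail bound is printed in [5] without the factor $N^{-1/2}$, but some such factor is needed. An equal mixture of the uniform laws on $\{-1,1\}$ and $\mathbb Z\cap[-\sqrt N,\sqrt N]$ has $\kappa=\sigma/\sqrt3$.

If the condition on primes fails, a lineage remembers its residue class for a macroscopic time. To record this, let $A$ be a subgroup of $\mathbb Q/\mathbb Z$ and let $G$ be its compact dual group. For example, $G$ can be $\mathbb Z/k\mathbb Z$ or the $p$-adic integers. Let $H=\mathbb R\times G$, with characters $\chi_{u,a}(x,\gamma)=e^{iux}\gamma(a)$. The position of an individual is now

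$$\pi_Nz=\big(\bar z/L,\ (a\mapsto e^{2\pi ia\bar z})\big)\in H,$$

and the rescaled lineage is $Y^N_t=\pi_NZ^N_t-(b_Nt,0)$. For a Lévy process $Y$ on $H$, define $\Psi$ by $|E\chi_{u,a}(Y_t)|^2=e^{-t\Psi(u,a)}$, and replace (3) by

$$r_\lambda(y)=\sum_{a\in A}\frac1{2\pi}\int_{\mathbb R}\frac{\chi_{u,a}(y)\,du}{\lambda+\Psi(u,a)},\qquad g(\lambda)=r_\lambda(0).\tag{6}$$

If $g(1)<\infty$, the $(Y,\kappa)$-coalescent is defined as before. So are admissibility and convergence, using the positions $\pi_Nz$.

THEOREM 3. (i) *Choose an individual uniformly from any set of at least $\varepsilon LM$ individuals. It coalesces with a given individual by time $t$ with probability at most $e^t/(\varepsilon g_N(1))$. Thus typical lineages do not coalesce if $g_N(1)\to\infty$.*

(ii) *Assume (1) and $\sup_Ng_N(1)<\infty$. Then there are a subgroup $A\subset\mathbb Q/\mathbb Z$, a Lévy process $Y$ on $H$ with first coordinate $X$ and $g(1)<\infty$, a number $\kappa\in[0,\infty)$, and a subsequence along which the genealogy of every admissible sample converges to the $(Y,\kappa)$-coalescent.*

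(iii) *Every triple $(A,Y,\kappa)$ with $g(1)<\infty$ and $\kappa\in[0,\infty)$ arises in this way.*

Every sequence has a subsequence on which $g_N(1)$ is bounded or tends to infinity. By Fatou's lemma, the latter is forced if (3) gives $g(1)=\infty$. When $g_N(1)\to\infty$, exceptional pairs may still coalesce, for instance if $q$ lives on $d_N\mathbb Z$ with $d_N\to\infty$. We do not describe those pairs.

If $X$ is a standard Brownian motion, it is independent of the second coordinate of $Y$, whose finite quotients are compound Poisson. Then $\Psi(u,a)=u^2+\phi(a)$ with $\phi(a)=\lim\psi_N(2\pi a)$. By (11) below, two lineages with initial difference $(x,\gamma)$ satisfy

$$Ee^{-\lambda\tau_{12}}=\frac{\sum_{a\in A}\gamma(a)\,e^{-|x|\sqrt{\lambda+\phi(a)}}\,(\lambda+\phi(a))^{-1/2}}{2\kappa+\sum_{a\in A}(\lambda+\phi(a))^{-1/2}}.$$

The limits in Theorem 1 are those with $A=\{0\}$.

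We can also sample everybody. Let $\Xi^N_t$ be the point process of positions $\pi_Nz-(b_Nt,0)$ of the individuals at time $t$ in the past who have descendants today. Let $\rho_N(t)$ be their mean number per $L$ colonies. Start the $(Y,\kappa)$-coalescent from an infinite i.i.d. sequence with law (standard normal) $\times$ (Haar measure on $G$), and let $\Xi_t$ be the positions of the active particles at time $t$.

THEOREM 4. (i) *For every model and every $t>0$,*
$$e^{-1}\,\frac{g_N(1/t)}t\le\rho_N(t)\le1024\,\frac{g_N(1/t)}t.$$

(ii) *Under condition* (c) *of Theorem 2, or along the subsequence in Theorem 3*(ii), *$\Xi_t$ is locally finite and $\Xi^N_t\Rightarrow\Xi_t$ in the vague topology, for each $t>0$.*

For symmetric jump rates, density bounds that are sharp up to constants were proved by Hermon, Li, Yao and Zhang [10]. Local finiteness in the Brownian case on $\mathbb R$ is studied in [1].

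The main point of the paper is that residues are the *only* information that can survive in the limit besides position. This is not true for local limit theorems. Conditions on residues appear there in work of Prokhorov and Rozanov, but Gamkrelidze showed that the central limit theorem and equidistribution modulo every integer do not imply the local limit theorem; see the survey [17]. The intuition for our result is that any other hidden coordinate makes the walk at least two-dimensional, and then lineages do not meet. Lemma 1 makes this precise.

Section 2 proves Theorems 2 and 3 from two propositions, and Section 3 proves Theorem 4 from a third. Proposition 1, proved in Section 4, identifies the limit of the Green's function. Proposition 2, proved in Section 5, turns this into convergence of genealogies. Proposition 3, proved in Section 6, shows that a family cannot remain small for long. Section 7 proves Corollary 1. The Appendix treats the ring, a case proposed in [5].

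**2. Proofs of Theorems 2 and 3.** Let $\Delta^N$ be the difference of two independent lineages. It is a symmetric walk on $\Gamma$, whether or not $q$ is symmetric. Let $\mathcal A$ be its generator, $\tau^N$ its hitting time of 0, and
$$r^N_\lambda(z)=LM\int_0^\infty e^{-\lambda t}P_z(\Delta^N_t=0)\,dt.$$
Fourier analysis of two lineages is classical; see Sawyer [16]. The exponent of $\Delta^N$ is $\psi_N(\theta)$ at the character $e^{i\theta\bar z}$, and $2T$ at characters that are nontrivial on $\mathbb Z_M$. Hence

$$r^N_\lambda(z)=\frac L{2\pi}\int_{-\pi}^\pi\frac{e^{i\theta\bar z}\,d\theta}{\lambda+\psi_N(\theta)}+\frac{L\,1\{\bar z=0\}(M1\{z=0\}-1)}{\lambda+2T}.\tag{7}$$

In particular $r^N_\lambda(0)=g_N(\lambda)$. The Markov property gives

$$(\lambda-\mathcal A)r^N_\lambda=LM\,1_{\{0\}},\qquad E_ze^{-\lambda\tau^N}=\frac{r^N_\lambda(z)}{g_N(\lambda)}.\tag{8}$$

Since $\sum_zr^N_1(z)=LM$, we get

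$$\sum_zP_z(\tau^N\le t)\le e^tLM/g_N(1),\tag{9}$$

which proves Theorem 3(i).

Next we collect facts about the limit. Suppose $g(1)<\infty$, and let $D$ be the difference of two independent copies of $Y$. For $t>0$, $e^{-t\Psi}$ is integrable, so $D_t$ has a density and $Y_t$ has no atoms. The resolvent of $D$ has the continuous symmetric density $r_\lambda$. Moreover $0\le r_\lambda\le g(\lambda)$, and $g(\lambda)\to0$ as $\lambda\to\infty$.

We use the following standard result (Marcus and Rosen [13], Section 3.6). Such a process has a local time at 0, namely a continuous additive functional $\ell$ with $d\ell$ carried by $\{t:D_t=0\}$ and

$$E_y\int_0^\infty e^{-\lambda t}\,d\ell_t=r_\lambda(y).\tag{10}$$

Iterating (10) gives $E_y\ell_t^k\le k!\,e^{\lambda t}g(\lambda)^k$ for every $\lambda>0$. So $\ell_t$ has all exponential moments.

Let $\tau=\inf\{t:\ell_t>\kappa\xi\}$. By right continuity, $D_\tau=0$ on $\{\tau<\infty\}$. Integrating over $\xi$ gives $E_y\int_0^\tau e^{-\lambda t}d\ell_t=\kappa E_ye^{-\lambda\tau}$. Splitting (10) at $\tau$ therefore yields

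$$E_ye^{-\lambda\tau}=\frac{r_\lambda(y)}{\kappa+g(\lambda)}.\tag{11}$$

The positive finite times in (4) are a.s. distinct. Indeed, any other pair contains a path that is independent of $\tau_{ij}$ and of all the remaining paths, so that pair is a.s. apart at time $\tau_{ij}$.

Finally, if $a\in\mathbb Q/\mathbb Z$ has order $k\ge2$, then

$$2(1-\cos(2\pi/k))\,w_N(k)\le\psi_N(2\pi a)\le4w_N(k).\tag{12}$$

PROPOSITION 1. *Assume (1) and $K:=\sup_Ng_N(1)<\infty$. There are $A$, $Y$, $\kappa$ as in Theorem 3*(ii) *and a subsequence with the following properties.*

(i) *Each $w_N(k)$ converges in $[0,\infty]$, and the limit is finite if and only if $1/k\in A$.*

(ii) *$Y^N\Rightarrow Y$, and $g_N(\lambda)\to\kappa+g(\lambda)$ for all $\lambda>0$.*

(iii) *Suppose, along any further subsequence, that $\pi_Nz_N\to y$ and the pair $(z_N,0)$ satisfies (5). Then $r^N_\lambda(z_N)\to r_\lambda(y)$. Condition (5) is automatic if $y\ne0$.*

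PROPOSITION 2. *Along this subsequence, the genealogy of every admissible sample converges to the $(Y,\kappa)$-coalescent.*

Together these prove Theorem 3(ii).

PROOF OF THEOREM 2. Assume (c). If $p$ divides $k$, then $w_N(k)\ge w_N(p)\to\infty$. So Proposition 1, applied to any subsequence, produces $A=\{0\}$, $Y=X$ and the given $\kappa$. Proposition 2 now gives (a), and (a) contains (b).

Assume (b). Let $\zeta$ be an independent mean 1 exponential, and put
$$f_N(x)=L\,P_0(\bar\Delta^N_\zeta=\lfloor Lx\rfloor)=\frac1M\sum_{z:\,\bar z=\lfloor Lx\rfloor}r^N_1(z).$$
By (1), the probability measures $f_N(x)dx$ converge weakly to $r_1(x)dx$. By (b), (8) and (11),
$$1\ge\frac{f_N(x)}{g_N(1)}\to\frac{r_1(x)}{\kappa+g(1)},\qquad x\ne0.$$
Integrate both statements against a nonnegative compactly supported continuous function that is positive at 0. This gives $g_N(1)\to\kappa+g(1)$.

It follows that $f_N\to r_1$ a.e., and hence in $L^1$ by Scheffé's lemma. The characteristic function of $\bar\Delta^N_\zeta$ is $1/(1+\psi_N)$, so uniformly in $\theta$,

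$$\frac{|1-e^{i\theta}|}{1+\psi_N(\theta)}\le\int|f_N(x+1/L)-f_N(x)|\,dx\to0.\tag{13}$$

Taking $\theta=2\pi/p$ and using (12) gives $w_N(p)\to\infty$. $\square$

PROOF OF THEOREM 3(iii). Write $E\chi_{u,a}(Y_t)=e^{-t\eta(u,a)}$, so that $\Psi=2\operatorname{Re}\eta$. Fix $N$. The group $A_N=\{a\in A:N!\,a=0\}$ is cyclic, say of order $k$. Given $\varepsilon,\delta,L>0$, consider the walk on $\mathbb Z$ with two kinds of jumps:

- It jumps by $k$ and by $-k$, each at rate $\varepsilon L^2/(2k^2)$.
- At rate $1/\delta$ it draws $(x,\gamma)$ from the law of $Y_\delta$, and jumps by the integer $j\in[Lx,Lx+k)$ with $e^{2\pi ij/k}=\gamma(1/k)$.

For $a\in A_N$, its exponent at $2\pi a+u/L$ converges as $L\to\infty$ to
$$\varepsilon u^2/2+(1-e^{-\delta\eta(u,a)})/\delta.$$
This tends to $\eta(u,a)$ as $\delta\to0$ and then $\varepsilon\to0$. These limits are locally uniform in $u$.

The arcs $2\pi a+[-\pi/k,\pi/k)$, $a\in A_N$, partition the circle. On them, the jumps of the first kind give $\psi_N(2\pi a+u/L)\ge4\varepsilon u^2/\pi^2$. Use dominated convergence for $L$ and $\delta$, and monotone convergence for $\varepsilon$. The first term of (2) at $\lambda=1$ then tends to the part of $g(1)$ in (6) with $a\in A_N$.

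We can therefore choose $\varepsilon$, $\delta$ and $L\ge N$ so that this first term, and the exponents for $|u|\le N$ and $a\in A_N$, are within $1/N$ of their limits, and so that $\varepsilon L^2/k^2\ge N$.

Any $T$ at least as large as the total jump rate realizes these rates as $Tq(j)$, $j\neq0$. If $\kappa=0$, take $M=1$. If $\kappa>0$, take $T=LM/(2\kappa)$, with $M$ so large that this $T$ is allowed and the second term of (2) at $\lambda=1$ is within $1/N$ of $\kappa$.

The exponents of the resulting sequence converge to $\eta$. This gives (1) with $b_N=0$, since for Lévy processes on $\mathbb R$ convergence at time 1 implies functional convergence ([11], Chapter 15). Also $g_N(1)\to\kappa+g(1)$. If $1/d\in A$, then $w_N(d)$ is bounded by (12). If $1/d\notin A$, then $d$ does not divide $k$, so $w_N(d)\ge N$. Hence the triple in Proposition 1 is $(A,Y,\kappa)$. $\square$

**3. Proof of Theorem 4.** Let $S_t$ be the set of descendants, after time $t$, of a finite set $S_0\subset\Gamma$. Its size changes by $\pm1$ at total rate at most $2T|S_t|$. Translation invariance makes the upward and downward rates equal, so $|S_t|$ is a martingale. Put $m=g_N(1)/(LM)$.

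PROPOSITION 3. *For every finite $S_0$ and every real $v$ with $0<v\le1/(8m)$,*
$$E\int_0^\infty1\{0<|S_t|\le v\}\,dt\le64mv.$$

In the rest of this section $S_0=\{0\}$ and $P_t=P(S_t\ne\emptyset)$, so that $\rho_N(t)=LMP_t$.

PROOF OF (i). Replacing $T$ by $Tt$ replaces $g_N(1)$ by $g_N(1/t)/t$, so it is enough to bound $P_1$. By translation invariance, $E|S_1|^2=\sum_zP_z(\tau^N\le1)$. The Cauchy–Schwarz inequality and (9) give
$$1=(E|S_1|)^2\le P_1\,e/m,$$
which is the lower bound.

For the upper bound we use a recursion in the manner of Bramson and Griffeath [3]. The martingale $|S_s|$ ever exceeds $v$ with probability at most $1/v$. If it does not, and $S_{2t}\neq\emptyset$, then it spends all of $[t,2t]$ in $(0,v]$. Proposition 3, applied at time $t$, gives
$$P_{2t}\le\frac1v+P_t\,\frac{64mv}t.$$
For $t\le32$ we may take $v=t/(256m)$, and then $2tP_{2t}\le512m+tP_t/2$. Taking suprema shows that $\sup_{t\le64}tP_t\le1024m$. $\square$

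PROOF OF (ii). Let $K=\sup_N g_N(1)$. Since $g_N(\lambda)\le K\max(1,1/\lambda)$, part (i) shows that $\sup_N\rho_N(t)<\infty$. We first prove that small families are rare:

$$\lim_{\varepsilon\to0}\ \sup_N\ LM\,P(0<|S_t|\le\varepsilon LM)=0.\tag{14}$$

Mark today's individuals independently with probability $1-e^{-1/(\varepsilon LM)}$. Let $B_s$ be the set of individuals at time $s$ in the past who have descendants today, none of them marked. Then
$$\beta_s:=P(0\in B_s)=E\big[e^{-|S_s|/(\varepsilon LM)};S_s\ne\emptyset\big].$$
For $s<t$, each member of $B_t$ is the ancestor of a member of $B_s$. Hence
$$\beta_t\le\sum_zP(z\in B_s)P(z+Z^N_{t-s}=0)=\beta_s.$$
Average over $s\in[t/2,t]$, and apply Proposition 3 at time $t/2$ with $v=\sqrt\varepsilon LM$. If $8K\sqrt\varepsilon\le1$, we obtain
$$LM\beta_t\le\rho_N(t/2)\big(128K\sqrt\varepsilon/t+e^{-1/\sqrt\varepsilon}\big).$$
The probability in (14) is at most $e\beta_t$, so (14) follows.

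Now sample $n$ individuals with uniform labels from the colonies $\lfloor Lx_i\rfloor$, where the $x_i$ are i.i.d. standard normal. By the Riemann–Lebesgue lemma, their positions converge in law to i.i.d. points with law normal $\times$ Haar. These are a.s. distinct, and we may assume the convergence is almost sure.

Let $\Xi^{N,n}_t$ be the part of $\Xi^N_t$ ancestral to the sample. In the limit no $\tau_{ij}$ equals $t$, because $D_t\neq0$ a.s. So convergence of the genealogy gives $\Xi^{N,n}_t\Rightarrow\Xi^{(n)}_t$, the active particles among the first $n$ in the limit system. These increase to $\Xi_t$. By Fatou's lemma and the bound on $\rho_N(t)$, $\Xi_t$ is locally finite.

By Theorem 3.2 of [2], it remains to show that, for each $c$, the mean number of points of $\Xi^N_t-\Xi^{N,n}_t$ in $[-c,c]\times G$ tends to 0 as $N\to\infty$ and then $n\to\infty$. Let $\Gamma_R=\{z:|\bar z|\le RL\}$. A nonempty family missed by the sample has one of three properties:

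- it has at most $2\varepsilon LM$ members;
- it has more than $\varepsilon LM$ members outside $\Gamma_R$;
- it has more than $\varepsilon LM$ members in $\Gamma_R$, none of them sampled.

An individual in our window has on average at most $P(|X^N_t|>R-c)$ descendants outside $\Gamma_R$. Each draw selects a given member of $\Gamma_R$ with probability at least $c_R/(LM)$, where $c_R>0$. So for $L\ge1$ the mean number of missed points is at most
$$(2c+1)\Big[LM\,P(0<|S_t|\le2\varepsilon LM)+\varepsilon^{-1}P(|X^N_t|>R-c)+\rho_N(t)e^{-c_R\varepsilon n}\Big].$$
Let $N\to\infty$, $n\to\infty$, $R\to\infty$ and $\varepsilon\to0$, in that order. $\square$

**4. Proof of Proposition 1.** Pass to a subsequence along which every $w_N(k)$ has a limit $w(k)\in[0,\infty]$. Let $A$ consist of the elements of $\mathbb Q/\mathbb Z$ whose order $k$ has $w(k)<\infty$. It is a subgroup, because $w(\operatorname{lcm}(k,k'))\le w(k)+w(k')$, and $w(d)\le w(k)$ when $d$ divides $k$. This gives (i).

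For $a\in A$, the process $\exp(2\pi ia\bar Z^N_t)$ jumps at a bounded rate. Together with (1), this shows that $Y^N_{\delta_N}\to0$ in probability whenever $\delta_N\to0$. Since $G$ is compact and $Y^N$ has stationary independent increments, Aldous' criterion ([11], Chapter 16) shows that $Y^N$ is tight. Pass to a further subsequence along which $g_N(1)$ converges and $Y^N\Rightarrow Y$. The limit is a Lévy process, and

$$\psi_N(2\pi a+u/L)\to\Psi(u,a),\qquad a\in A,\ u\in\mathbb R.\tag{15}$$

The quantity $\sqrt{\psi_N(\theta)}$ is $\sqrt T$ times the $L^2(q)$ norm of $k\mapsto1-e^{ik\theta}$. It is therefore even and subadditive in $\theta$. By (1), $\psi_N(u/L)$ is bounded uniformly in $N$ and $|u|\le1$. Consequently there is a $C$ such that

$$\Big|\sqrt{\psi_N(\theta+u/L)}-\sqrt{\psi_N(\theta)}\Big|\le C(1+|u|)\quad\text{for all }N,\theta,u.\tag{16}$$

The next lemma says that $\psi_N$ can stay bounded only near rational multiples of $2\pi$ with bounded denominator. Write $\|\theta\|$ for the distance from $\theta$ to $2\pi\mathbb Z$.

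LEMMA 1. *For each $R$ there is an integer $J$, independent of $N$, such that $\psi_N(\theta)\le R$ implies $\|k\theta\|\le J/L$ for some $1\le k\le J$.*

PROOF. Suppose $\psi_N(\theta)\le R$ and $\|k\theta\|>J/L$ for all $1\le k\le J$. Then $J/L<\pi$, and the arcs
$$j\theta+[0,j/L],\qquad1\le j\le J,$$
are disjoint modulo $2\pi$. On the $j$th arc, subadditivity and (16) give $\sqrt{\psi_N}\le(\sqrt R+2C)j$. Hence
$$K\ge g_N(1)\ge\frac1{2\pi}\sum_{j=1}^J\frac j{1+(\sqrt R+2C)^2j^2}.$$
The series diverges, so this is impossible for large $J$. $\square$

Apply (15) and Fatou's lemma on finitely many arcs $2\pi a+[-J/L,J/L]$, which are disjoint for large $N$. This gives $g(1)\le\lim g_N(1)$. Define
$$\kappa=\lim g_N(1)-g(1)\in[0,\infty).$$

For a function $f$ on $[0,\infty)$, let $I_N(f,z)$ be the right side of (7), with $f(\psi_N)$ and $f(2T)$ in place of $(\lambda+\psi_N)^{-1}$ and $(\lambda+2T)^{-1}$. Define $I(f,y)$ from (6) in the same way. Then

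$$|I_N(f,z)|,\ |I(f,y)|\le K\sup_s(1+s)|f(s)|.\tag{17}$$

LEMMA 2. *If $f$ is continuous, $sf(s)\to0$ as $s\to\infty$, and $\pi_Nz_N\to y$, then $I_N(f,z_N)\to I(f,y)$.*

PROOF. By (17), we may assume that $f$ vanishes outside some interval $[0,R]$. Since $K\ge L/(1+4T)$, we have $T\to\infty$, so eventually $f(2T)=0$.

By Lemma 1, for all sufficiently large $J$, the function $f(\psi_N)$ vanishes off the arcs $2\pi a+[-J/L,J/L]$, where $a\in\mathbb Q/\mathbb Z$ has order at most $J$. If $a\notin A$, then (12) and (16) show that $\psi_N\to\infty$ uniformly on its arc. On the other arcs, (15) and bounded convergence apply. Thus
$$I_N(f,z_N)\to\sum_{a\in A:\ \operatorname{ord}a\le J}\frac1{2\pi}\int_{-J}^Jf(\Psi(u,a))\chi_{u,a}(y)\,du.$$
This holds for all large $J$, and the right side tends to $I(f,y)$ as $J\to\infty$. $\square$

Taking $f(s)=(\lambda+s)^{-1}-(\beta+s)^{-1}$ gives

$$r^N_\lambda(z_N)-r^N_\beta(z_N)\to r_\lambda(y)-r_\beta(y).\tag{18}$$

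With $z_N=0$ and $\beta=1$, this completes the proof of (ii).

For (iii), note that by (8), when $\beta\ge1$,
$$0\le r^N_\beta(z_N)\le K\big(P_{z_N}(\tau^N\le\delta)+e^{-\beta\delta}\big).$$
So (5) implies $\lim_{\beta\to\infty}\limsup_Nr^N_\beta(z_N)=0$. Since also $r_\beta(y)\to0$, letting $\beta\to\infty$ in (18) gives $r^N_\lambda(z_N)\to r_\lambda(y)$.

Finally, $Y^N\Rightarrow Y$ implies that, for small $\delta$ and large $N$, a lineage stays near its starting point up to time $\delta$ with probability close to 1. Hence (5) holds when $y\ne0$. $\square$

**5. Proof of Proposition 2.** Index the pairs by $e=\{i,j\}$. The rescaled walks and the times $\tau^N_e\in[0,\infty]$ are jointly tight. Let $(\mathbf Y,(\tau_e))$ be a subsequential limit. Then $\mathbf Y=(Y^1,\dots,Y^n)$ consists of independent copies of $Y$, and $\tau_e>0$ a.s. by (5). We must identify the law of $(\tau_e)$ given $\mathbf Y$.

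Let $D^e=Y^i-Y^j$, with local time $\ell^e$. Let $\mathcal F_t$ be the usual augmentation of the filtration generated by $\mathbf Y_t$ and the variables $\tau_e\wedge t$. The increments of $\mathbf Y$ after time $t$ are independent of $\mathcal F_t$. Indeed, the corresponding statement holds for each $N$, and it is preserved by weak limits and right continuity.

LEMMA 3. *For each $e$, the process $\kappa1\{\tau_e\le t\}-\ell^e_{t\wedge\tau_e}$ is an $\mathcal F_t$-martingale.*

PROOF. Drop the index $e$, and fix $\beta\geq1$. By (8),
$$g_N(\beta)1\{\tau^N\le t\}+r^N_\beta(\Delta^N_t)1\{\tau^N>t\}-\beta\int_0^{t\wedge\tau^N}r^N_\beta(\Delta^N_s)\,ds$$
is a martingale in the filtration of all $n$ walks. It is bounded by $K(1+\beta t)$.

By Proposition 1(iii), $r^N_\beta(z)-r_\beta(\pi_Nz)\to0$ uniformly over $z$ with $\pi_Nz$ in a compact subset of $H\setminus\{0\}$. Since $D_s\ne0$ a.s., it follows that
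$$E\big|r^N_\beta(\Delta^N_s)-r_\beta(\pi_N\Delta^N_s)\big|\to0\quad\text{for each }s>0.$$
Take times $0<s<t$ that are not atoms of $\tau$. Multiply the increment of the martingale over $[s,t]$ by a bounded continuous function of finitely many positions at times up to $s$ and of all the meeting times truncated at $s$. Take expectations and pass to the limit. Extending to all times by right continuity, we find that
$$U_t=(\kappa+g(\beta))1\{\tau\le t\}+r_\beta(D_t)1\{\tau>t\}-\beta\int_0^{t\wedge\tau}r_\beta(D_s)\,ds$$
is an $\mathcal F_t$-martingale.

On the other hand, (10) gives
$$E\Big[\int_0^\infty e^{-\beta s}d\ell_s\,\Big|\,\mathcal F_t\Big]=\int_0^te^{-\beta s}d\ell_s+e^{-\beta t}r_\beta(D_t).$$
Integrating $e^{\beta t}$ against this martingale shows that
$$V_t=r_\beta(D_t)-\beta\int_0^tr_\beta(D_s)\,ds+\ell_t$$
is a martingale. Therefore so is
$$U_t-V_{t\wedge\tau}=\big(\kappa+g(\beta)-r_\beta(D_\tau)\big)1\{\tau\le t\}-\ell_{t\wedge\tau}.$$
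Now let $\beta\to\infty$, and recall that $0\le r_\beta\le g(\beta)\to0$. $\square$

Suppose first that $\kappa=0$. Lemma 3 gives $\ell^e_{\tau_e}=0$, so $\tau_e\le\inf\{t:\ell^e_t>0\}$. By (8), (11) and Proposition 1, the two sides have the same Laplace transform. They are therefore equal a.s., which settles this case.

From now on $\kappa>0$.

LEMMA 4. *Almost surely, the finite $\tau_e$ are distinct, and none of them is a jump time of $\mathbf Y$.*

PROOF. The set $\Lambda_e=\{t>0:D^e_{t-}=0\}$ is predictable. It carries $d\ell^e$, because $\ell^e$ is continuous and $D^e$ has only countably many jumps. By Lemma 3, for every predictable set $\Lambda\subset(0,\infty)$,

$$\kappa P(\tau_e\in\Lambda)=E\int_0^{\tau_e}1_\Lambda\,d\ell^e.\tag{19}$$

Hence $\tau_e\in\Lambda_e$ a.s. on $\{\tau_e<\infty\}$.

If $f\ne e$, choose $k\in f\setminus e$ and condition on all paths except $Y^k$. This determines $\ell^e$, while $Y^k_{t-}$ has no atoms for $t>0$. By Fubini's theorem, $\int1_{\Lambda_f}d\ell^e=0$ a.s. So (19) gives $\tau_e\notin\Lambda_f$ a.s., which proves the first claim.

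The jumps of $\mathbf Y$ outside a fixed neighborhood of 0 form an $\mathcal F_t$-Poisson process. The set $\Lambda_e$ is predictable and Lebesgue null, so a.s. it contains none of them. This proves the second claim. $\square$

We finish with the standard exponential martingale argument for point processes with continuous compensators. By Lemma 3,
$$\mathcal E^e_t=1\{\tau_e>t\}\exp(\ell^e_t/\kappa)$$
is the stochastic exponential of a martingale of finite variation. Fix finite times $t_e$, and put $\mathcal E_t=\prod_e\mathcal E^e_{t\wedge t_e}$. Fix also $0=s_0<\dots<s_d$ and characters $\chi_1,\dots,\chi_d$ of $H^n$, and put
$$W_t=\prod_{k=1}^d\frac{\chi_k(\mathbf Y_{t\wedge s_k}-\mathbf Y_{t\wedge s_{k-1}})}{E\chi_k(\mathbf Y_{t\wedge s_k}-\mathbf Y_{t\wedge s_{k-1}})}.$$
This is a bounded martingale that jumps only when $\mathbf Y$ does.

The $\mathcal E^e$ have finite variation. By Lemma 4, they share no jumps with each other or with $W$. So all the covariations vanish, and $\mathcal EW$ is a local martingale. It is dominated by a constant times $\exp(\sum_e\ell^e_{t_e}/\kappa)$, which is integrable. Hence $E[\mathcal E_\infty W_\infty]=1$.

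The times $s_k$ and the characters were arbitrary, so weighting by $\mathcal E_\infty$ does not change the law of $\mathbf Y$. That is, $E[\mathcal E_\infty\mid\mathbf Y]=1$, or
$$P(\tau_e>t_e\text{ for all }e\mid\mathbf Y)=\prod_e\exp(-\ell^e_{t_e}/\kappa).$$
This is the conditional law in (4). Every subsequential limit is therefore the $(Y,\kappa)$-coalescent. $\square$

**6. Proof of Proposition 3.** For a finite set $S\subset\Gamma$, let $c_S(z)=|\{x\in S:x+z\in S\}|$. Let $\mathcal L$ be the generator of $S_t$, and let $\mu(w)$ be the rate at which a lineage jumps by $w$. For $z\ne0$, the two members of a pair are updated separately, so
$$\mathcal Lc_S(z)=\sum_w\mu(w)\big[c_S(z-w)+c_S(z+w)-2c_S(z)\big]=\mathcal Ac_S(z).$$

Let $h(z)=E_ze^{-\tau^N}$. Then $0\le h\le1$ and $h(0)=1$, and (8) gives $\mathcal Ah=h-m^{-1}1_{\{0\}}$. Define
$$F(S)=\sum_z(1-h(z))c_S(z),\qquad\text{so that }0\le F(S)\le|S|^2.$$
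The term $z=0$ vanishes and $\mathcal A$ is symmetric. Hence

$$\mathcal LF(S)=-\sum_z\mathcal Ah(z)\,c_S(z)=\frac{|S|}m-\sum_zh(z)c_S(z)\ge\frac{|S|}m-|S|^2.\tag{20}$$

Let $k\le1/(8m)$ be a positive integer. Suppose $k\le|S_0|<2k$, and let $\zeta$ be the first time at which $|S_t|\in\{0,4k\}$. Before $\zeta$, (20) gives $\mathcal LF\ge|S|/(2m)$, and both $F$ and the jump rates are bounded. Therefore
$$E\int_0^{t\wedge\zeta}|S_s|\,ds\le2m\,E|S_{t\wedge\zeta}|^2\le2m\cdot4k\cdot E|S_{t\wedge\zeta}|\le16mk^2.$$
So the expected time that $|S_s|$ spends in $[k,2k)$ before $\zeta$ is at most $16mk$.

The martingale $|S_t|$ reaches $4k$ with probability at most $1/2$, and the empty set is absorbing. Apply the strong Markov property at the successive returns to $[k,2k)$ after visits to $4k$. It shows that, from any finite initial set, the total expected time in $[k,2k)$ is at most $32mk$. Summing over the powers of two $k\le v$ gives $64mv$. $\square$

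**7. Proof of Corollary 1.** Take $b_N=\sigma^{-1}\sum_kkq^N(k)$. The two moment conditions give
$$N\sum_kq^N(k)\big(1-e^{iuk/L}+iuk/L\big)\to u^2/2,$$
and hence (1). The lower bound on $q^N$ gives $w_N(p)\to\infty$. It also gives, for large $N$ and $|\theta|\le\pi$,

$$1-\operatorname{Re}\hat q^N(\theta)\ge\frac h{\sqrt N}\sum_{|k|\le\sqrt N}(1-\cos k\theta)\ge c\min(N\theta^2,1).\tag{21}$$

Split the integral in (2) into three ranges.

- The range $|\theta|\le R/L$ contributes $(2\pi)^{-1}\int_{-R}^R(\lambda+u^2)^{-1}du+o(1)$.
- The range $R/L<|\theta|\le N^{-1/2}$ contributes at most $C/R$, by (21).
- On the remaining range, (21) gives
$$\frac L{\lambda+\psi_N(\theta)}=\frac\sigma{2(1-\operatorname{Re}\hat q^N(\theta))}+O(1/N).$$

So the integral expression in the corollary equals $g_N(\lambda)-g(\lambda)+o(1)$. Theorem 2 now gives the stated equivalence.

If $\max_kq^N(k)\to0$, then $\hat q^N\to0$ in $L^2$ by Parseval's identity. The integrand on the third range is bounded, so $\kappa=\sigma/2$.

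For $z\ne0$, we may subtract the constant $(\beta+2N)^{-1}$ from $(\beta+\psi_N)^{-1}$ in the integral (7) for $r^N_\beta(z)$. The same three ranges then give
$$\limsup_N\ \sup_{z\ne0}r^N_\beta(z)\le g(\beta).$$
By (8), $\limsup_N\sup_{z\ne0}P_z(\tau^N\le1/\beta)\le2eg(\beta)/\sigma$. Letting $\beta\to\infty$ proves (5). $\square$

## APPENDIX

Let $L$ be an integer, and place the colonies on the ring $\mathbb Z/L\mathbb Z$. Displacements are drawn from a law $q$ on $\mathbb Z$ satisfying (1), and are reduced modulo $L$. In (2) and (7), replace $(L/2\pi)\int d\theta$ by the sum over the $L$ frequencies $2\pi j/L$. In (3), replace $(2\pi)^{-1}\int du$ by the sum over $u\in2\pi\mathbb Z$.

THEOREM 5. *With these conventions, Theorem 2 holds on the ring, with $X$ taken modulo 1.*

PROOF. Assume (c). In Lemma 1, replace the $j$th arc by the points $j\theta+2\pi l/L$, $1\le l\le j$. All these points are distinct if $\|k\theta\|>2\pi J/L$ for $1\le k\le J$. The same divergent series proves the lemma for the ring frequencies, with $2\pi J/L$ in place of $J/L$. Condition (c) gives $A=\{0\}$. The rest of Section 4 applies with sums in place of integrals, and Section 5 applies unchanged with $H=\mathbb R/\mathbb Z$. This proves (a), and hence (b).

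Assume (b). The argument of Section 2 gives $g_N(1)\to\kappa+g(1)$, and it gives (13) at the ring frequencies. Use the frequency nearest to $2\pi/p$, and then (16) and (12), to get $w_N(p)\to\infty$. $\square$

For nearest-neighbor migration with $M\nu/L\to\alpha\in(0,\infty)$ and $T=L^2/\nu$, dominated convergence again gives $\kappa=\alpha/2$. On the circle,
$$r_\lambda(x)=\frac{\cosh(\sqrt\lambda(x-1/2))}{2\sqrt\lambda\sinh(\sqrt\lambda/2)},\qquad0\le x\le1.$$
For $z\ne0$ the last term of (7) is nonpositive, so $\limsup_N\sup_{z\ne0}r^N_\beta(z)\le g(\beta)$. As in Section 7, every pair of distinct individuals then satisfies (5). If their separation divided by $L$ tends to $x$, then (11) shows that the unscaled coalescence time satisfies

$$E\exp(-\lambda\nu t_0/L^2)\to\frac{\cosh(\sqrt\lambda(x-1/2))}{\cosh(\sqrt\lambda/2)+\alpha\sqrt\lambda\sinh(\sqrt\lambda/2)}.$$

For two members of one colony this is $(1+\alpha\sqrt\lambda\tanh(\sqrt\lambda/2))^{-1}$. On the line the corresponding value is $(1+\alpha\sqrt\lambda)^{-1}$.

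Durrett and Restrepo asked for a local time derivation, on the circle, of the limit $(1+4\alpha\sqrt\lambda)^{-1}$ in formula (1) of [5]. Their factor 4 reflects a diploid Wright–Fisher model, in which two lineages in a colony merge at rate $1/(2M)$ instead of $2/M$. After this conversion their expression is the value for the line, and the ring requires the additional factor $\tanh(\sqrt\lambda/2)$.
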